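\documentclass[10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Hol}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\Large\textbf{A short proof of the convergence rates of moderately interacting particles for the Burgers and Keller--Segel equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Olivera, Richard and Toma\v sevi\'c proved almost sure and Wasserstein rates of convergence for moderately interacting particles approximating the viscous Burgers equation on $\R$ and the Keller--Segel equation on $\T^d$. We give a single short proof of both theorems, under the same assumptions and with no loss in the rates.

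The noise is estimated one Fourier mode at a time, by means of a scalar martingale with an explicit deterministic bracket. The rest is a pathwise linear Gr\"onwall argument. In the Keller--Segel case only the integrability of the kernel is used. In both cases the exponent of the mollification error is improved.
\end{abstract}

\section{Introduction}

This note concerns the particle approximation of the equation
\begin{equation}\label{eq:PDE}
\partial_t u=\Delta u-\nabla\cdot\big(u\,(K\ast u)\big),\qquad u(0,\cdot)=u_0,
\end{equation}
on $\D=\R^d$ or $\D=\T^d=\R^d/\Z^d$. Two singular kernels are of interest. On $\R$, the kernel $K=\frac12\delta_0$ gives the viscous Burgers equation. On $\T^d$ with $d\ge2$, the periodisation of $-\chi_d\,x/|x|^d$ gives the parabolic-elliptic Keller--Segel equation. Given a mollifier $V^N$ of width $h=N^{-\alpha}$ and independent Brownian motions $W^j$, the particles solve
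\begin{equation}\label{eq:IPS}
dX^{j,N}_t=(K\ast u^N_t)(X^{j,N}_t)\,dt+\sqrt2\,dW^j_t,
\qquad u^N_t=V^N\ast\mu^N_t,\qquad \mu^N_t=\frac1N\sum_{j=1}^N\delta_{X^{j,N}_t}.
\end{equation}

Olivera, Richard and Toma\v sevi\'c \cite[Theorems 3.4 and 4.4]{ORT} proved that $u^N$ converges to $u$ almost surely, uniformly on $[0,T]$ and at a polynomial rate. For Burgers, the convergence is in a Bessel space $H^\beta_p(\R)$, for any $T$, with an exponent up to $\frac16$. For Keller--Segel it is in $L^q(\T^d)$, for any $T$ below the existence time of $u$, with an exponent up to $\frac1{2(d+1)}$. Both theorems include a Wasserstein rate for the law of $\mu^N$. We reprove them in full, as Theorems~\ref{th:B} and~\ref{th:KS}.

As in \cite{ORT}, we compare the Duhamel formulas of $u^N$ and $u$. The first contains a noise term $M^N$. If $K\ast u$ is $\zeta$-H\"older, the proof then consists of two inequalities:
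\begin{align}
1\wedge\sup_{t\le T}\|u^N_t-u_t\|_{\beta,p}&\le C\Big(\|u^N_0-u_0\|_{\beta,p}+h^\zeta+\sup_{t\le T}\|M^N_t\|_{\beta,p}\Big),\label{eq:path}\\
\Big\|\sup_{t\le T}\|M^N_t\|_{\beta,p}\Big\|_{L^m(\Omega)}&\le C\,N^{-\frac12}\,h^{-\beta-\frac d{p'}-\frac2m},\qquad m\ge2.\label{eq:noise}
\end{align}
\begin{itemize}
\item The noise bound \eqref{eq:noise} comes from applying It\^o's formula to $e^{t|k|^2-\ii k\cdot x}$. Averaged over the particles, this gives a scalar martingale whose bracket is exactly $(e^{2t|k|^2}-1)/N$, whatever the drift. Each Fourier mode of the noise is therefore of size $N^{-1/2}$, as for an i.i.d.\ sample, and the Hausdorff--Young inequality sums the modes. No function-valued stochastic integral is needed. In \cite{ORT}, this step rests on an estimate imported from \cite{ACM}, an infinite-dimensional Burkholder--Davis--Gundy (BDG) inequality and the Garsia--Rodemich--Rumsey lemma.

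\item The pathwise bound \eqref{eq:path} comes from a single estimate of the flux error in $L^p$. The heat semigroup supplies the $\beta$ derivatives, and the estimate is linear as long as the error is below $1$. This replaces the algebra property of $H^\beta_p$, Bihari's inequality and the study of its random time horizon. Only the limit drift has to be H\"older, and for Keller--Segel this follows from the smoothing of the heat flow, so Calder\'on--Zygmund theory is not needed either.
\end{itemize}
The almost sure and the Wasserstein statements both follow from the moments of \eqref{eq:path}. We use no result of \cite{ORT} or \cite{ACM}. Apart from It\^o's formula, the non-elementary facts that we use are listed in Subsection~\ref{sub:not}.

\paragraph{Literature.}
Moderate interaction goes back to Oelschl\"ager \cite{Oel} and M\'el\'eard and Roelly-Coppoletta \cite{MR}. The use of the Duhamel formula for $u^N$ is due to Flandoli, Leimbach and Olivera \cite{FLO}, and it was made quantitative in \cite{ACM,ORT}. Kinetic models are treated in \cite{HJMRZ}, with martingale inequalities in Banach spaces, and common noise in \cite{KOS}.

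The argument closest to ours is that of Hu, Yang, Chen and Zhang \cite{HYCZ}, who study the parabolic-parabolic Keller--Segel system with a time cut-off, in $L^\infty$. They too apply the scalar BDG inequality mode by mode, split the flux so that only the limit drift has to be regular, and stop when the error reaches $1$. We claim no novelty for these three devices. As they point out, their noise estimate does not use the damping of high frequencies and loses one power of $|k|$. That loss would put an extra factor $h^{-1}$ in \eqref{eq:noise}, which is too much to recover either the rates or the range of $\alpha$ in \cite{ORT}. Our contribution is to remove this loss by an equally elementary computation, and to run the argument in $H^\beta_p$, so that both theorems follow at once.

Our bound on a single mode is a crude maximal inequality of Ornstein--Uhlenbeck type, obtained by the standard device of cutting time into relaxation intervals. Sharp inequalities of this kind are due to Graversen and Peskir \cite{GP}. Bechtold and Coppini \cite{BC} use such inequalities for empirical measures, and refer to earlier work based on Fourier series on the circle. The regularity of the limit equation is also used to bound the mollification error by Song, Hao and Ye \cite{SHY}, for bounded density-dependent drifts, and by Cazacu, Richard and Toma\v sevi\'c \cite{CRT}, for kernels in $L^r$, $r>d$, with no further structure.

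\paragraph{Plan of the paper.}
Section~\ref{sec:prelim} fixes the notations and recalls two standard lemmas. Section~\ref{sec:gen} proves \eqref{eq:path} and a general convergence theorem. It is applied to the Burgers equation in Section~\ref{sec:B} and to the Keller--Segel equation in Section~\ref{sec:KS}. The noise bound \eqref{eq:noise} is proved in Appendix~\ref{app}.

\section{Notations and preliminaries}\label{sec:prelim}

\subsection{Notations and definitions}\label{sub:not}

\begin{itemize}[leftmargin=*]
\item The horizon $T>0$ is fixed. Constants $C$ may change from line to line, but never depend on $N$, $\omega$, the time $t\le T$ or the frequency $k$. We write $\|\cdot\|_r$ for the norm of $L^r(\D)$ and $r'$ for the conjugate exponent. For $\kappa\in(0,1]$, we set $\Hol_\kappa(f)=\sup_{x\ne z}|f(x)-f(z)|/|x-z|^\kappa$, where $|x-z|$ is the distance on $\D$.

\item The Fourier transform is $\hat f(k)=\int_\D e^{-\ii k\cdot x}f(x)\,dx$ for $k\in\widehat\D$. Here $\widehat\D$ is $\R^d$ with the Lebesgue measure if $\D=\R^d$, and $2\pi\Z^d$ with the counting measure if $\D=\T^d$.

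\item The Bessel space $H^\sigma_r$ has the norm $\|f\|_{\sigma,r}=\|(I-\Delta)^{\sigma/2}f\|_r$. This norm is nondecreasing in $\sigma$, and $H^0_r=L^r$. For $1<r<\infty$, $H^{-\sigma}_r$ is the dual of $H^\sigma_{r'}$.

\item The function $V$ is a smooth probability density on $\R^d$, supported in a ball $\{|x|\le R\}$. We set $h=N^{-\alpha}\le1$ and $V^N=h^{-d}V(\cdot/h)$, periodised if $\D=\T^d$. Thus $\widehat{V^N}(k)=\hat V(hk)$, and $V^N(x-z)=0$ for $|x-z|>Rh$. In particular, for $\kappa\in(0,1]$,
\begin{equation}\label{eq:moll}
|\langle u^N_t-\mu^N_t,\phi\rangle|\le (Rh)^\kappa\,\Hol_\kappa(\phi).
\end{equation}

\item $\mathcal W_m$ is the Wasserstein distance of order $m$ between laws on a metric space $(E,\mathrm d)$. The only coupling with a Dirac mass is the product, so that
\begin{equation}\label{eq:W}
\mathcal W_m(\mathcal L(Z),\delta_z)=\|\mathrm d(Z,z)\|_{L^m(\Omega)}.
\end{equation}
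\end{itemize}

We use three classical inequalities. The Hausdorff--Young inequality gives, for $p\in[2,\infty]$ and $\beta\ge0$,
\begin{equation}\label{eq:HY}
\|f\|_{\beta,p}\le C\,\big\|(1+|k|)^\beta\hat f(k)\big\|_{L^{p'}(\widehat\D)}.
\end{equation}
The Sobolev embedding on $\R$ \cite[Section 2.8.1]{Triebel} states that, for $1<r<\infty$, $\kappa\in(0,1)$ and $\sigma\ge\kappa+\frac1r$,
\begin{equation}\label{eq:Sob}
\|f\|_\infty+\Hol_\kappa(f)\le C\|f\|_{\sigma,r}.
\end{equation}
The BDG inequality \cite[Chapter IV, Section 4]{RY} states that a real continuous martingale $Y$ with $Y_0=0$ and bracket $[Y]$ satisfies $\EE\sup_{s\le t}|Y_s|^m\le C_m\,\EE\,[Y]_t^{m/2}$.

\subsection{Preliminary lemmas}

Both lemmas are standard (for the second, see \cite[Lemma 7.1.1]{Henry}). We include their short proofs.

\begin{lemma}\label{lem:heat}
Let $r\in[1,\infty]$, let $n\ge0$ be an integer and let $t\in(0,T]$.
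\begin{enumerate}[label=(\roman*)]
\item For $\sigma\in[0,1)$, we have $\|\nabla^ne^{t\Delta}f\|_{\sigma,r}\le Ct^{-\frac{n+\sigma}2}\|f\|_r$.
\item If convolution with $K$ is bounded from $L^r$ to $L^\infty$ and $\zeta\in(0,1)$, then $\Hol_\zeta(K\ast\nabla^ne^{t\Delta}f)\le Ct^{-\frac{n+\zeta}2}\|f\|_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\sigma=0$, $(i)$ holds for all $t>0$ by Young's inequality and Gaussian scaling. For $\sigma>0$, write $(I-\Delta)^{\sigma/2}=c_\sigma\int_0^\infty v^{-\sigma/2}e^{-v}(I-\Delta)e^{v\Delta}\,dv$. The case $\sigma=0$ then bounds the left-hand side by
\[
C\|f\|_r\int_0^\infty v^{-\frac\sigma2}\Big(e^{-v}t^{-\frac n2}+(t+v)^{-\frac n2-1}\Big)dv\le Ct^{-\frac{n+\sigma}2}\|f\|_r .
\]
Point $(ii)$ follows from $(i)$ with $\sigma=0$ and the inequality $\Hol_\zeta(g)\le2\|g\|_\infty^{1-\zeta}\|\nabla g\|_\infty^\zeta$.
\end{proof}

\begin{lemma}\label{lem:Gr}
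Let $\theta\in(0,1)$, $L>0$ and $\tau\in[0,T]$. Suppose that a continuous function $y\ge0$ satisfies $y(t)\le a+L\int_0^t(t-s)^{-\theta}y(s)\,ds$ on $[0,\tau]$. Then $\sup_{[0,\tau]}y\le Ca$, where $C$ depends only on $\theta$, $L$ and $T$.
\end{lemma}

\begin{proof}
Choose $\lambda>0$ with $L\int_0^\infty s^{-\theta}e^{-\lambda s}ds\le\frac12$. Then $y^*=\sup_{t\le\tau}e^{-\lambda t}y(t)$ satisfies $y^*\le a+\frac12y^*$, so $C=2e^{\lambda T}$ works.
\end{proof}

\section{A general convergence theorem}\label{sec:gen}

\subsection{Setting and preliminaries}

Let $\beta\in[0,1)$ and $p\in[2,\infty]$, and let $K$ be a finite $\R^d$-valued measure on $\D$. Then $K\ast V^N$ is bounded and Lipschitz, so \eqref{eq:IPS} has a unique strong solution. The initial positions are independent of the Brownian motions, but not necessarily of each other.

\begin{definition}\label{def:mild}
A mild solution of \eqref{eq:PDE} on $[0,T]$ is a function $u\in\Ccal([0,T];H^\beta_p)$ such that, with $b_s=K\ast u_s$,
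\begin{equation}\label{eq:mild}
u_t=e^{t\Delta}u_0-\int_0^t\nabla\cdot e^{(t-s)\Delta}(u_sb_s)\,ds,\qquad t\le T.
\end{equation}
\end{definition}

For the particles, the drift and the mollified flux are
\[
b^N_t=K\ast u^N_t,\qquad J^N_t(x)=\int_\D V^N(x-z)\,b^N_t(z)\,\mu^N_t(dz).
\]
We \emph{define} the noise term $M^N$, for each $\omega$, by the identity
\begin{equation}\label{eq:defM}
u^N_t=e^{t\Delta}u^N_0-\int_0^t\nabla\cdot e^{(t-s)\Delta}J^N_s\,ds+M^N_t.
\end{equation}
The functions $u^N_t$ and $J^N_t$ are finite combinations of translates of $V^N$, with centres and coefficients continuous in $t$. Hence $u^N$ and $M^N$ are continuous with values in $L^1\cap H^\beta_p$. We make the following assumptions.
\begin{enumerate}[label=($\mathbf A_{\arabic*}$),leftmargin=1.2cm]
\item\label{A1} For all $f\in H^\beta_p$, $\|K\ast f\|_\infty\le C\|f\|_{\beta,p}$.
\item\label{A2} The function $u$ is a mild solution on $[0,T]$, and for some $\zeta\in(0,1)$, $\Hol_\zeta(b_t)\le Ct^{-\frac{1-\beta}2}$ on $(0,T]$.
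\item\label{A3} We have $0<\alpha<\frac1{2(\beta+d/p')}$, and there is $\eta_0>0$ such that $\big\|\,\|u^N_0-u_0\|_{\beta,p}\big\|_{L^m(\Omega)}\le C_mN^{-\eta_0}$ for every $m\ge1$.
\end{enumerate}

\subsection{Convergence}

\begin{theorem}\label{th:gen}
Assume \ref{A1}--\ref{A3}, and set
\[
D_N=\sup_{t\le T}\|u^N_t-u_t\|_{\beta,p},\qquad
\eta=\min\Big(\alpha\zeta,\ \frac12-\alpha\Big(\beta+\frac d{p'}\Big),\ \eta_0\Big).
\]
Then, for all $\varepsilon>0$ and $m\ge1$,
\begin{equation}\label{eq:gen}
\|1\wedge D_N\|_{L^m(\Omega)}\le CN^{-(\eta-\varepsilon)}
\qquad\text{and}\qquad
\lim_{N\to\infty}N^{\eta-\varepsilon}D_N=0\quad a.s.
\end{equation}
\end{theorem}

\begin{proof}
Set $\theta=\frac{1+\beta}2<1$ and $y(t)=\|u^N_t-u_t\|_{\beta,p}$, which is continuous in $t$. In the first two steps, $\omega$ is fixed.

\smallskip\noindent\textbf{Step 1: the flux.}
For $s\in(0,T]$,
\[
J^N_s(x)-u_s(x)b_s(x)=\int_\D V^N(x-z)\big(b^N_s(z)-b_s(x)\big)\mu^N_s(dz)+\big(u^N_s(x)-u_s(x)\big)b_s(x).
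\]
The measure $V^N(x-z)\mu^N_s(dz)$ is nonnegative, has mass $u^N_s(x)$ and is carried by $\{|x-z|\le Rh\}$. Since $b^N_s$ and $b_s$ are continuous, \ref{A1} and \ref{A2} give, at every point $z$ of this set,
\[
|b^N_s(z)-b_s(x)|\le\|b^N_s-b_s\|_\infty+|b_s(z)-b_s(x)|\le C\big(y(s)+h^\zeta s^{\theta-1}\big).
\]
Moreover $\|u^N_s\|_p\le C(1+y(s))$ and $\|b_s\|_\infty\le C$. Therefore
\begin{equation}\label{eq:flux}
\|J^N_s-u_sb_s\|_p\le C\big(1+y(s)\big)\big(y(s)+h^\zeta s^{\theta-1}\big).
\end{equation}

\smallskip\noindent\textbf{Step 2: proof of \eqref{eq:path}.}
Subtract \eqref{eq:mild} from \eqref{eq:defM}. By Lemma~\ref{lem:heat}$(i)$,
\[
y(t)\le y(0)+\|M^N_t\|_{\beta,p}+C\int_0^t(t-s)^{-\theta}\,\|J^N_s-u_sb_s\|_p\,ds.
\]
Let $a_N=y(0)+h^\zeta+\sup_{t\le T}\|M^N_t\|_{\beta,p}$ and $\tau=T\wedge\inf\{t:y(t)\ge1\}$. For $s<\tau$, the factor $1+y(s)$ in \eqref{eq:flux} is at most $2$. The integral $\int_0^t(t-s)^{-\theta}s^{\theta-1}ds$ is finite and does not depend on $t>0$. Hence
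\[
y(t)\le Ca_N+C\int_0^t(t-s)^{-\theta}y(s)\,ds,\qquad t\le\tau,
\]
and Lemma~\ref{lem:Gr} gives $\sup_{[0,\tau]}y\le Ca_N$. Now either $\tau=T$ or $y(\tau)\ge1$. In both cases $1\wedge D_N\le\sup_{[0,\tau]}y\le Ca_N$, which is \eqref{eq:path}.

\smallskip\noindent\textbf{Step 3: the rates.}
We may assume that $\varepsilon<\eta$ and, by Jensen's inequality, that $m\ge\max(2,2\alpha/\varepsilon)$. Then \ref{A3} and Proposition~\ref{prop:noise} give $\|a_N\|_{L^m(\Omega)}\le CN^{-(\eta-\varepsilon)}$, which proves the first claim. Applying it with $\varepsilon/2$ and $m>2/\varepsilon$, we get
\[
\EE\sum_{N\ge1}\big(N^{\eta-\varepsilon}(1\wedge D_N)\big)^m\le C\sum_{N\ge1}N^{-m\varepsilon/2}<\infty.
\]
So $N^{\eta-\varepsilon}(1\wedge D_N)\to0$ almost surely. In particular $D_N<1$ for large $N$, and the second claim follows.
\end{proof}

\section{The viscous Burgers equation}\label{sec:B}

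\subsection{Setting and preliminaries}

Here $\D=\R$, $K=\frac12\delta_0$, $p\in[2,\infty)$ and $\beta\in(\frac1p,1)$. Global solutions come from the classical Cole--Hopf transform \cite{Cole,Hopf}.

\begin{proposition}\label{prop:CH}
Let $u_0\in L^1\cap H^\beta_p(\R)$. For every $T>0$, \eqref{eq:PDE} has a unique mild solution on $[0,T]$.
\end{proposition}

\begin{proof}
Let $\psi_0(x)=\exp(-\frac12\int_0^xu_0)$, which lies between two positive constants. Set
\[
\psi_t=e^{t\Delta}\psi_0,\qquad u_t=-2\,\partial_x\psi_t/\psi_t=e^{t\Delta}(u_0\psi_0)/\psi_t.
\]
By \eqref{eq:Sob}, $u_0$ is bounded and continuous. Hence $u$ is bounded and continuous on $[0,T]\times\R$, and $|u_t|\le Ce^{t\Delta}|u_0|$. For $t\ge\delta>0$, $u$ is smooth with bounded derivatives, and $\partial_t\psi=\partial_x^2\psi$ gives $\partial_tu=\partial^2_xu-\frac12\partial_x(u^2)$. Writing Duhamel's formula from time $\delta$ and letting $\delta\to0$, we obtain \eqref{eq:mild}.

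The integral in \eqref{eq:mild} is the convolution in time of $\frac12u^2\in L^\infty(0,T;L^p)$ with the operators $\partial_xe^{t\Delta}:L^p\to H^\beta_p$, whose norms are integrable by Lemma~\ref{lem:heat}$(i)$. It thus belongs to $\Ccal([0,T];H^\beta_p)$, and so does $e^{t\Delta}u_0$. If $v$ is another mild solution, then $\|u_s^2-v_s^2\|_p\le C\|u_s-v_s\|_p$ by \eqref{eq:Sob}, and Lemma~\ref{lem:Gr} with $a=0$ gives $u=v$.
\end{proof}

\subsection{Convergence}

We write $\mathcal W^{(\gamma,p)}_m$ for the Wasserstein distance between laws on $\Ccal([0,T];H^{-\gamma}_p(\R))$, associated with the metric $1\wedge\sup_{t\le T}\|f_t-g_t\|_{-\gamma,p}$. The next statement is \cite[Theorem 3.4]{ORT}.

\begin{theorem}\label{th:B}
Let $T>0$, $0<\alpha<\frac1{2(1+\beta-1/p)}$ and $u_0\in L^1\cap H^\beta_p(\R)$. Assume that for some $\xi_0>0$ and all $m\ge1$, $\big\|\,\|u^N_0-u_0\|_{\beta,p}\big\|_{L^m(\Omega)}\le C_mN^{-\xi_0}$. Set
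\[
\xi=\min\Big(\alpha\Big(\beta-\frac1p\Big),\ \frac12-\alpha\Big(1+\beta-\frac1p\Big),\ \xi_0\Big).
\]
Then, for every $\varepsilon>0$:
\begin{enumerate}[label=(\roman*)]
\item $N^{\xi-\varepsilon}\sup_{t\le T}\|u^N_t-u_t\|_{\beta,p}\to0$ almost surely;
\item for $\gamma>1-\frac1p$ and $m\ge1$, we have $\mathcal W_m^{(\gamma,p)}(\mathcal L(\mu^N),\delta_u)\le C\big(N^{-(\xi-\varepsilon)}+N^{-\alpha(\gamma-\frac1{p'})}\big)$ for all $N\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The embedding \eqref{eq:Sob} gives \ref{A1}, and also \ref{A2} with $\zeta=\beta-\frac1p$. So Theorem~\ref{th:gen} applies with $\eta=\xi$, which proves $(i)$.

For $(ii)$, let $\kappa=\min(\gamma-\frac1{p'},\zeta)\in(0,1)$. By \eqref{eq:Sob}, $\|\phi\|_\infty+\Hol_\kappa(\phi)\le C\|\phi\|_{\gamma,p'}$. By duality, $\mu^N$ is continuous with values in $H^{-\gamma}_p$, and \eqref{eq:moll} yields
\[
1\wedge\sup_{t\le T}\|\mu^N_t-u_t\|_{-\gamma,p}\le Ch^\kappa+1\wedge D_N.
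\]
Since $h^\kappa\le N^{-\alpha(\gamma-1/p')}+N^{-\xi}$, the claim follows from \eqref{eq:W} and \eqref{eq:gen}.
\end{proof}

\begin{remark}
The first entry of $\xi$ can be raised to $\alpha(1-\frac1p)$, because \ref{A2} also holds with $\zeta=1-\frac1p$. Indeed, by \eqref{eq:Sob} and Lemma~\ref{lem:heat}$(i)$,
\[
\Hol_{1-1/p}(e^{t\Delta}u_0)\le C\|e^{t\Delta}u_0\|_{1,p}\le Ct^{-\frac{1-\beta}2}\|u_0\|_{\beta,p},
\]
while the integral in \eqref{eq:mild} has a bounded $\Hol_{1-1/p}$ seminorm by Lemma~\ref{lem:heat}$(ii)$ with $r=\infty$.
\end{remark}

\section{The Keller--Segel equation}\label{sec:KS}

\subsection{Setting and preliminaries}

Here $\D=\T^d$ with $d\ge2$, $\beta=0$ and $p=q\in(d,\infty]$. The Keller--Segel kernel satisfies $|K(x)|\le C|x|^{1-d}$ on $[-\frac12,\frac12)^d$. Since $(d-1)q'<d$, it follows that
\begin{equation}\label{eq:Kq}
K\in L^{q'}(\T^d).
\end{equation}
This is the only property of $K$ that we use. In particular, the periodised Coulomb and Biot--Savart kernels are covered too.

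The solution may blow up, so we fix $T$ below its maximal existence time $T^*$. By definition, this means that \eqref{eq:PDE} has a mild solution $u\in\Ccal([0,T];L^q(\T^d))$.

\subsection{Convergence}

Let $\|\nu\|_0=\sup\{\langle\nu,\phi\rangle:\|\phi\|_\infty\le1,\ \Hol_1(\phi)\le1\}$ be the Kantorovich--Rubinstein norm. We write $\mathcal W^{(\mathcal P)}_m$ for the Wasserstein distance between laws on $\Ccal([0,T];\mathcal P(\T^d))$, associated with the metric $1\wedge\sup_{t\le T}\|\mu_t-\nu_t\|_0$. The next statement contains \cite[Theorem 4.4]{ORT}, in which the first entry of $\varrho$ is the smaller number $\alpha(1-\frac dq)$.

\begin{theorem}\label{th:KS}
Let $u_0\in L^q(\T^d)$, $T<T^*$ and $0<\alpha<\frac1{2d(1-1/q)}$. Assume that for some $\varrho_0>0$ and all $m\ge1$, $\big\|\,\|u^N_0-u_0\|_q\big\|_{L^m(\Omega)}\le C_mN^{-\varrho_0}$. Set
\[
\varrho=\min\Big(\alpha,\ \frac12-\alpha d\Big(1-\frac1q\Big),\ \varrho_0\Big).
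\]
Then, for every $\varepsilon>0$:
\begin{enumerate}[label=(\roman*)]
\item $N^{\varrho-\varepsilon}\sup_{t\le T}\|u^N_t-u_t\|_q\to0$ almost surely;
\item for $m\ge1$, we have $\mathcal W_m^{(\mathcal P)}(\mathcal L(\mu^N),\delta_u)\le CN^{-(\varrho-\varepsilon)}$ for all $N\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
H\"older's inequality and \eqref{eq:Kq} give \ref{A1}, and hence $\sup_{s\le T}\|u_sb_s\|_q<\infty$. Convolve \eqref{eq:mild} with $K$ and apply Lemma~\ref{lem:heat}$(ii)$ with $r=q$. For any $\zeta\in(0,1)$, this gives
\[
\Hol_\zeta(b_t)\le Ct^{-\frac\zeta2}\|u_0\|_q+C\int_0^t(t-s)^{-\frac{1+\zeta}2}\|u_sb_s\|_q\,ds\le Ct^{-\frac12},
\]
which is \ref{A2}. Choose $\zeta$ so close to $1$ that $\eta\ge\varrho-\frac\varepsilon2$, and apply Theorem~\ref{th:gen} with $\frac\varepsilon2$. This proves $(i)$.

In particular $u_t$ is a probability density, being the $L^1$ limit of $u^N_t$. By \eqref{eq:moll} with $\kappa=1$,
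\[
1\wedge\sup_{t\le T}\|\mu^N_t-u_t\|_0\le Rh+1\wedge D_N.
\]
Since $h\le N^{-\varrho}$, point $(ii)$ follows from \eqref{eq:W} and \eqref{eq:gen}.
\end{proof}

\appendix

\section{The stochastic convolution}\label{app}

\begin{proposition}\label{prop:noise}
Let $\beta\ge0$, $p\in[2,\infty]$ and $m\ge2$. The process $M^N$ defined by \eqref{eq:defM} satisfies
\[
\Big\|\sup_{t\le T}\|M^N_t\|_{\beta,p}\Big\|_{L^m(\Omega)}\le C\,N^{-\frac12}\,h^{-\beta-\frac d{p'}-\frac2m}.
\]
\end{proposition}

\begin{proof}
We write $X^j$ for $X^{j,N}$, and set $f_k(t,x)=e^{t|k|^2-\ii k\cdot x}$ for $k\in\widehat\D$.

\smallskip\noindent\textbf{Step 1: each mode is a damped martingale.}
The Fourier transform of \eqref{eq:defM} reads
\[
\widehat{M^N_t}(k)=\hat V(hk)\,e^{-t|k|^2}\,Y_t(k),
\]
where
\[
Y_t(k)=\frac1N\sum_{j=1}^N\Big(f_k(t,X^j_t)-f_k(0,X^j_0)+\int_0^tf_k(s,X^j_s)\,\ii k\cdot b^N_s(X^j_s)\,ds\Big).
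\]
This holds path by path, and $Y$ is continuous in $(t,k)$, so there is no version to choose. Now fix $k$. Since $(\partial_t+\Delta)f_k=0$ and $\nabla f_k=-\ii kf_k$, It\^o's formula shows that, almost surely,
\[
Y_t(k)=-\frac{\ii\sqrt2}N\sum_{j=1}^N\int_0^tf_k(s,X^j_s)\,k\cdot dW^j_s,\qquad t\le T.
\]
The $W^j$ are independent and $|f_k(s,\cdot)|=e^{s|k|^2}$. Hence
\[
[\operatorname{Re}Y(k)]_t+[\operatorname{Im}Y(k)]_t=\frac{2|k|^2}N\int_0^te^{2s|k|^2}ds=\frac{e^{2t|k|^2}-1}N,
\]
and the BDG inequality gives
\begin{equation}\label{eq:BDG}
\EE\sup_{s\le t}|Y_s(k)|^m\le C\,N^{-\frac m2}\,e^{mt|k|^2}.
\end{equation}

\smallskip\noindent\textbf{Step 2: the supremum in time.}
Let $S(k)=\sup_{t\le T}e^{-t|k|^2}|Y_t(k)|$. Cut $[0,T]$ into $n=\lceil1+T|k|^2\rceil$ intervals $[t_{l-1},t_l]$ of equal length. On the $l$-th interval we have $e^{-t|k|^2}\le e^{1-t_l|k|^2}$. So \eqref{eq:BDG} yields
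\[
\EE\,S(k)^m\le\sum_{l=1}^ne^{m-mt_l|k|^2}\,\EE\sup_{s\le t_l}|Y_s(k)|^m\le C\,n\,N^{-\frac m2},
\]
and therefore $\|S(k)\|_{L^m(\Omega)}\le CN^{-1/2}(1+|k|)^{2/m}$.

\smallskip\noindent\textbf{Step 3: the sum over the modes.}
By \eqref{eq:HY},
\[
\sup_{t\le T}\|M^N_t\|_{\beta,p}\le C\,\big\|(1+|k|)^\beta\,\hat V(hk)\,S(k)\big\|_{L^{p'}(\widehat\D)}.
\]
Since $m\ge2\ge p'$, Minkowski's integral inequality and Step 2 give
\[
\Big\|\sup_{t\le T}\|M^N_t\|_{\beta,p}\Big\|_{L^m(\Omega)}\le CN^{-\frac12}\,\big\|(1+|k|)^{\beta+\frac2m}\,\hat V(hk)\big\|_{L^{p'}(\widehat\D)}.
\]
Finally, $1+|k|\le h^{-1}(1+|hk|)$ and $\hat V$ is rapidly decreasing. The last norm is thus at most
\[
Ch^{-\beta-\frac2m}\,\big\|(1+|hk|)^{-d-1}\big\|_{L^{p'}(\widehat\D)}\le Ch^{-\beta-\frac2m-\frac d{p'}},
\]
both for the Lebesgue measure and for the counting measure.
\end{proof}

\end{document}
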